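# Long-lived supersolitons: Toda dynamics in atomic soliton chains beyond every power of the interaction time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that two-component nonlinear Schrödinger equations support supersolitons, i.e., Toda-lattice waves running along a ring of alternating solitons, for times exceeding every power of $e^{d}$, where $d$ is the soliton spacing. This holds for all attractive intra-species and repulsive inter-species couplings, provided that the solitons have nearly equal norms with a small generic detuning. We also find the leading-order lattice in closed form. Its forces differ from those used so far, and include a phase-dependent coupling between like solitons, which the detuning averages out.

*Introduction and model.-* Weakly interacting solitons behave as particles, and a chain of such particles may carry nonlinear waves of its own. Novoa, Malomed, Michinel and Pérez-García [1] proposed that alternating solitons of two mutually repelling species form a Toda lattice (TL), and called its solitary waves supersolitons. Later works studied their generation and other settings [2]. Ma, Navarro and Carretero-González [3] found similar waves on dark-soliton chains, and observed that phase drift destroys them on one-component bright chains. All these results rest on formal perturbation theory and simulations.

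The closest rigorous results that we know of concern one or two solitons. Holmer and Lin [4] justified the reduced dynamics of a scalar pair, and Moutinho [5] described a single slow collision to all orders. Martel and Nguyen [6] constructed slowly separating pairs in the two-component system with attractive cross coupling. Bambusi and Maspero [7] controlled one soliton in a weak potential for times beyond every power, in unbounded space, where radiation disperses. On a ring the radiation never leaves, and the usual energy estimate allows it to grow by a constant factor during each interaction time, which is about $e^d$.

In this paper we overcome this obstacle by showing that the number of radiation quanta is an adiabatic invariant to all orders. We correct the lattice of Ref. [1], prove that the corrected lattice governs the full equations, and deduce that a supersoliton can circle the ring at least $e^{\alpha d}$ times, for any $\alpha$, once $d$ is large enough.

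The model is the two-component nonlinear Schrödinger equation (NLSE)

$$i\partial_tu_j=-\tfrac12\partial_x^2u_j-h_j|u_j|^2u_j+g|u_{3-j}|^2u_j,\qquad j=1,2,\tag{1}$$

on a ring of length $L=2Nd$, with $N\ge2$, $h_1=1$, $h_2=h>0$ and $g>0$. The solitons have inverse widths close to $\kappa_1=1$ and $\kappa_2=\theta\ge1$. When $\theta=1$ we take $h=1$. The simulations of Ref. [1] correspond to $g=h=\theta=1$.

We use the real product $\langle f,f'\rangle=2\,\mathrm{Re}\int f\cdot\bar f'$, its norm $\|\cdot\|$, and the symplectic form $\Omega(f,f')=\langle if,f'\rangle$. The fields $\psi_j=e^{-i\kappa_j^2t/2}u_j$ obey $\psi_t=F(\psi)\equiv J\nabla E(\psi)$, where $J=-i$ and

$$E=\tfrac12\langle\mathcal A\psi,\psi\rangle+\int\Big(g|\psi_1|^2|\psi_2|^2-\sum_j\tfrac{h_j}2|\psi_j|^4\Big),\qquad \mathcal A=\tfrac12(\kappa_j^2-\partial_x^2).\tag{2}$$

*Particle-like interactions and the soliton lattice.-* Our small parameters are $\varepsilon=e^{-d}$ and $\delta=\varepsilon^{1-b}$. Here $b=\min(\theta-1,\frac12)$ for $\theta>1$, and $b=\frac12$ for $\theta=1$.

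Odd sites $n$ belong to the first component and even sites to the second, and $\kappa_n,h_n$ denote the corresponding constants. The bare chain is $S=\sum_{n\in\mathbb Z}S_n$, with

$$S_n=\frac{\eta_n}{\sqrt{h_n}}\,\mathrm{sech}[\eta_n(x-\xi_n)]\,e^{i\phi_n+ip_n(x-\xi_n)/m_n},\qquad m_n=\frac{2\eta_n}{h_n}.\tag{3}$$

We impose $\xi_{n+2N}=\xi_n+L$, and the other parameters are $2N$-periodic. With $\ell_n=\xi_{n+1}-\xi_n$, the vector $z=(\xi,p,\phi,m)$ ranges over the domain

$$\mathcal Z:\qquad |\ell_n-d|\le C_0,\qquad |p_n|,\ |\eta_n-\kappa_n|\le C_0\delta .$$

We write $A\lesssim B$ for $A\le Cd^CB$, with $C$ independent of $d$. The symbol $\mathcal O(\beta)$ denotes a quantity that is $\lesssim\beta$ together with each of its derivatives in $x$ and in the scaled variables $(\xi,\phi,p/\delta,m/\delta)$. The derivative of $f$ along a vector field $Y$ on $\mathcal Z$ is written $Yf$.

Each soliton is a barrier for the tails of its neighbours. As in Ref. [6], the scattered tails must be included in the ansatz. Let $\mathcal B$ consist of the even sites if $\theta>1$, and of all sites if $\theta=1$. For $n\in\mathcal B$ put $y=x-\xi_n$ and $Q=h^{-1/2}\theta\,\mathrm{sech}\,\theta y$. The incident tails are

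$$T_n=a_n^-e^{-y}+a_n^+e^{y},\qquad a_n^\pm=2e^{i\phi_{n\pm1}-|\xi_{n\pm1}-\xi_n|}.$$

Set $\nu=1/\theta$ and $\sigma^2=2g/h-\frac14$ ($\sigma$ may be imaginary). The Pöschl–Teller equation $f''=(1+2gQ^2)f$ has the solution

$$f=\tau e^{-y}\,{}_2F_1\big(\tfrac12+i\sigma,\tfrac12-i\sigma;1+\nu;\tfrac{1-\tanh\theta y}2\big).$$

Define

$$\tau=\frac{\Gamma(\frac12+\nu+i\sigma)\Gamma(\frac12+\nu-i\sigma)}{\Gamma(\nu)\Gamma(1+\nu)},\qquad \rho=\tau\,\frac{\cosh\pi\sigma}{\sin\pi\nu}\quad(\theta>1).\tag{4}$$

Gauss's connection formula gives $f\sim e^{-y}$ as $y\to-\infty$, with next term $-\rho e^y$ if $\theta>1$. Hence $\chi=f-e^{-y}$ satisfies $\chi(y)=-g\int e^{-|y-y'|}Q^2f\,dy'$. It follows that $|\chi|\le C(1+|y|)e^{-|y|}$ and

$$g\int Q^2e^{y}f=1-\tau,\qquad g\int Q^2e^{-y}f=\rho\quad(\theta>1).\tag{5}$$

The dressed chain is $U^0=S+D$, where $D=\sum_{n\in\mathcal B}D_n$. The term $D_n=a_n^-\chi(y)+a_n^+\chi(-y)$ lies in the component opposite to $S_n$.

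We will show that its energy is given by the lattice Hamiltonian (with sums over one period)

$$\mathcal H=\sum_n\Big[\frac{p_n^2}{2m_n}+\frac{\kappa_n^2\eta_n-\eta_n^3/3}{h_n}+V(\ell_n)\Big]-8\tau\sum_{n\in\mathcal B}e^{-\ell_{n-1}-\ell_n}\cos(\phi_{n+1}-\phi_{n-1}),\tag{6}$$

$$V(\ell)=\begin{cases}4\rho\,e^{-2\ell},&\theta>1,\\ 16g(\ell-\ell_*)e^{-2\ell},&\theta=1.\end{cases}\tag{7}$$

Here $\ell_*=\Psi(\frac32+i\sigma)+\Psi(\frac32-i\sigma)-2\Psi(1)$, and $\Psi$ is the digamma function.

This lattice differs from that of Ref. [1] in three respects.

- For equal amplitudes and $g=1$, a neighbour produces the acceleration $16(\ell-\ell_*-\frac12)e^{-2\ell}$, rather than $16e^{-2\ell}$. The extra power of $\ell$ agrees with the two-soliton law of Ref. [6].
- For unequal amplitudes the force is set by the reflection amplitude $\rho$, which is nonlinear in $g$.
- Like solitons interact coherently [8] through the barrier between them, at the same exponential order as unlike neighbours.

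**Theorem 1.** *Fix $N,g,h,\theta,C_0$ and any $\alpha\ge b/4$. Put $r_0=\varepsilon^{1+3\alpha}$ and $T=\varepsilon^{-1-\alpha}$. For large $d$ there is a family of fields $U(z)=U^0(z)+\mathcal O(\varepsilon^{1+b})$ with the following properties.*

*(i) The function $H=E(U)$ and the one-form $\Theta=\mathrm{Re}\int i\bar U\cdot\mathrm dU$ are translation invariant, and*

$$H=\mathcal H+\mathcal O(\varepsilon^{2+b}),\qquad \Theta=\sum_n(p_n\,\mathrm d\xi_n-m_n\,\mathrm d\phi_n)+\text{exact}+\mathcal O(\varepsilon^2).$$

*(ii) Every smooth solution with $\|\psi(0)-U(z_0)\|_{H^1}\le r_0$, $z_0\in\mathcal Z$, has the form $\psi=U(z(t))+r(t)$, with*

$$|z(0)-z_0|\lesssim r_0,\qquad\|r\|_{H^1}\le\varepsilon,\qquad|\dot z-X_H(z)|\lesssim r_0^2,$$

*for $|t|\le T$, as long as $z(t)$ stays in $\mathcal Z$. Here $X_H$ is the Hamiltonian vector field of the action $\int(\Theta-H\,\mathrm dt)$.*

*The Toda-lattice limit: long-lived supersolitons.-* We now take $\theta=h\ge1$, so that all norms $m_n$ are close to 2. After scaling and relabelling the components, this choice is available for all coupling constants of the stated signs. Introduce

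$$v=\sqrt{V(d)},\qquad s=vt,\qquad q_n=\xi_n-nd,\qquad P_n=p_n/v .$$

The positional part of $\mathcal H/v^2$ then becomes, at leading order, $H_d=\sum[P_n^2/4+V(d+q_{n+1}-q_n)/V(d)]$. For $\theta>1$ this is exactly the integrable TL [9],

$$H_T=\sum_n\big[\tfrac14P_n^2+e^{-2(q_{n+1}-q_n)}\big].\tag{8}$$

For $\theta=1$ it is an analytic $O(1/d)$ perturbation of $H_T$.

We take positions modulo a common translation. Henrici and Kappeler [10] proved that the periodic TL has global analytic Birkhoff coordinates, and that its Hamiltonian has a positive definite Hessian in the $2N-1$ actions wherever all of them are positive. Consequently, almost every orbit lies on a torus whose frequency vector $\omega$ is Diophantine, i.e., $|k\cdot\omega|\ge c|k|^{-C}$ for all nonzero integer vectors $k$.

**Theorem 2.** *Let $\theta=h\ge1$. Let $(q,P)=X(\vartheta)$ be an invariant torus of (8), in angle variables, with zero total momentum, positive actions and Diophantine frequency $\omega$. Fix a Diophantine vector $\varpi\in\mathbb R^{2N}$ and any $\alpha\ge b/4$.*

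*For large $d$ there is a torus $X_d$, equal to $X$ if $\theta>1$ and to $X+O(1/d)$ if $\theta=1$, with the following property. Choose $z_0$ with arbitrary phases, $(q,P)=X_d(\vartheta_0)$, and*

$$\eta_n^2=\kappa_n^2+2\delta\varpi_n.\tag{9}$$

*Then every smooth solution with $\|\psi(0)-U(z_0)\|_{H^1}\le\varepsilon^{1+3\alpha}$ satisfies, for all $|t|\le e^{(1+\alpha)d}$,*

$$\|\psi(t)-S(z(t))\|_{H^1}\lesssim\varepsilon,\qquad(q,P)(t)=X_d(\vartheta_0+\omega'vt)+O(\varepsilon^{b/3}),\tag{10}$$

*with a constant vector $\omega'=\omega+O(\varepsilon^{b/3})$. For $\alpha=b/4$, the explicit initial condition $\psi(0)=U^0(z_0)$ is admissible.*

On a ring, a supersoliton is the cnoidal wave of the TL [9], a periodic orbit with one nonzero action. Tori with the remaining actions sufficiently small lie within any prescribed distance of this orbit. Theorem 2 therefore yields solutions of Eq. (1) that keep the supersoliton profile, to any prescribed accuracy, during a number of revolutions of order at least $e^{\alpha d}$.

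Diophantine tori also accumulate on every other TL orbit, so repeated head-on and overtaking collisions are covered as well. The next three sections prove Theorem 1, and the fourth proves Theorem 2.

*Energy of the dressed chain.-* Let $Y^0$ be the free motion, $\dot\xi_n=p_n/m_n$ and $\dot\phi_n=\frac12(p_n^2/m_n^2+\eta_n^2-\kappa_n^2)$. An isolated soliton obeys $\nabla E(S_n)=iY^0S_n$, and its energy is given by the first two terms of (6).

Sites farther than $10d$ from $x$ contribute $\mathcal O(\varepsilon^8)$ and may be ignored. For nearer sites $\delta|y|\to0$, so we may expand in $p_n$ and $\eta_n-\kappa_n$. For $n\in\mathcal B$, let a hat denote the component opposite to $S_n$. Expanding the sech tails gives

$$\begin{gathered}\big||S_n|^2-Q^2\big|\lesssim\delta e^{-2\theta|y|},\qquad |D_n|\lesssim\varepsilon e^{-|y|},\qquad|\hat S|,|T_n|\lesssim\varepsilon e^{|y|},\\ |\hat S-T_n|\lesssim\varepsilon e^{|y|}\big[\delta+\min(1,\varepsilon^2e^{2|y|})\big].\end{gathered}\tag{11}$$

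The same bounds hold after differentiation. Also, the products $S_nS_{n+2}$, $S_nD_{n\pm1}$ and $D_nD_{n'}$ are $\mathcal O(\varepsilon^2)$.

Consider the residual $\mathcal R=\nabla E(U^0)-iY^0S$. By construction $\mathcal AD_n=-gQ^2(T_n+D_n)$. In a component that carries dressing, (11) therefore gives

$$\mathcal R=g\sum_n\big[|S_n|^2\hat U^0-Q^2(T_n+D_n)\big]+\mathcal O(\varepsilon^2)=\mathcal O(\varepsilon\delta).$$

For $\theta>1$ the second component is undressed, and there $\mathcal R=g|U^0_1|^2U^0_2+\mathcal O(\varepsilon^2)=\mathcal O(\varepsilon^{\min(\theta,2)})$. Since $Y^0D=\mathcal O(\varepsilon\delta)$ and $\varepsilon\delta\le\varepsilon^{1+b}$, we conclude that

$$F(U^0)-Y^0U^0=\mathcal O(\varepsilon^{1+b}).\tag{12}$$

We compute $E(U^0)$ up to $\mathcal O(\varepsilon^{2+b})$, noting that $\varepsilon^2\delta\le\varepsilon^{2+b}$. Besides the energies of the isolated solitons there are three contributions.

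(a) *Like neighbours.* The solitons $S_{n-1}$ and $S_{n+1}$ contribute

$$\langle iY^0S_{n-1},S_{n+1}\rangle-2h_{n+1}\,\mathrm{Re}\int|S_{n+1}|^2S_{n+1}\bar S_{n-1}+\mathcal O(\varepsilon^4).$$

For $n\in\mathcal B$ this equals $-2\,\mathrm{Re}(a_n^-\bar a_n^+)+\mathcal O(\varepsilon^2\delta)$, because $\int e^{-y}\mathrm{sech}^3y=2$. For $n\notin\mathcal B$ it is $\mathcal O(\varepsilon^{\min(2\theta,4)})$, which is negligible.

(b) *Dressing.* The trapezoidal rule gives

$$E(S+D)-E(S)=\tfrac12\langle\nabla E(S)+\nabla E(S+D),D\rangle+\mathcal O(\varepsilon^3).$$

In the dressed components, $\nabla E(S)=iY^0S+g\sum Q^2T_n+\mathcal O(\varepsilon\delta)$ and $\nabla E(S+D)=iY^0S+\mathcal O(\varepsilon\delta)$. Moreover, $\langle iY^0S,D\rangle=\mathcal O(\varepsilon^2\delta)$. The contribution is thus $g\sum_{\mathcal B}\mathrm{Re}\int Q^2D_n\bar T_n$.

(c) *Cross coupling.* For $\theta>1$, (11) shows that this term equals $g\sum_{\mathcal B}\int Q^2|T_n|^2+\mathcal O(\varepsilon^2\delta+\varepsilon^{\min(2\theta,4)})$.

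For $\theta>1$ we now add the three contributions, using (5) and $T_n+D_n=a_n^-f(y)+a_n^+f(-y)$. Each barrier gives

$$\rho\big(|a_n^-|^2+|a_n^+|^2\big)-2\tau\,\mathrm{Re}(a_n^-\bar a_n^+),$$

which is the interaction in (6).

For $\theta=1$, term (c) instead gives $2g\,\mathrm{Re}(a_n^-\bar a_n^+)\int Q^2$ per site and, per bond,

$$g\int\mathrm{sech}^2y\,\mathrm{sech}^2(y-\ell)\,dy=\frac{4g(\ell\coth\ell-1)}{\sinh^2\ell}=16g(\ell-1)e^{-2\ell}+\mathcal O(\varepsilon^4).$$

By (5), the coherent terms again add up to $-2\tau\,\mathrm{Re}(a_n^-\bar a_n^+)$. Term (b) adds $8c_2e^{-2\ell}$ per bond, where $c_2=g\int Q^2e^{-y}\chi$.

This integral is continuous as $\nu\to1$ with $h=1$. For $\nu<1$ it equals $\rho-2\pi g/\sin\pi\nu$. Since $\tau\cosh\pi\sigma=2\pi g$ at $\nu=1$, the limit is

$$c_2=-2g\,\partial_\nu\ln\tau\big|_{\nu=1}=-2g(\ell_*-1).$$

This proves (7).

Finally, each soliton contributes $p_n\mathrm d\xi_n-m_n\mathrm d\phi_n$ to $\Theta$, and all the overlaps and dressing terms are $\mathcal O(\varepsilon^2)$. Thus $U^0$ has property (i).

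*A nearly invariant family of chains.-* We work on a slightly enlarged domain $\mathcal Z$. Consider any family $U=U^0+\mathcal O(\varepsilon^{1+b})$. Its derivatives $\partial_aU$ in the unscaled variables $z_a$ equal $\partial_aS+\mathcal O(\varepsilon^{2b})$. The matrix $\Omega(\partial_aU,\partial_{a'}U)$ is therefore close to the canonical one.

Let $\Sigma$ be the $\Omega$-orthogonal complement of the tangent space, and $\Pi$ the projection onto $\Sigma$ along that space. Then $J\Pi^*=\Pi J$. Put $\mathcal L=E''(U)$ and $A=J\mathcal L$.

For one cubic soliton, the Hessian is coercive in $H^1$ on the $\Omega$-orthogonal complement of its four tangent vectors [11]. In the other component the Hessian is $\mathcal A$ plus a nonnegative potential. A partition of unity with one soliton in each piece and gradients $O(1/d)$ transfers these bounds to the chain, with errors $o(1)\|r\|_{H^1}^2$. Hence $\langle\mathcal Lr,r\rangle\ge c\|r\|^2_{H^1}$ on $\Sigma$, uniformly in $d$. It follows that

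$$\mathcal M=\Pi^*\mathcal L\Pi+(1-\Pi)^*(1-\Pi)\tag{13}$$

is coercive on the whole space. The operator $J\mathcal M$ commutes with $\Pi$ and equals $\Pi A$ on $\Sigma$. Since $\mathcal M-\mathcal A$ is bounded on each Sobolev space, elliptic regularity makes $(J\mathcal M)^{-1}$ an $\mathcal O(1)$ operator on each of them.

Call a vector field *slow* if its components in the scaled variables are $\mathcal O(\varepsilon^b)$. The field $Y^0$ is slow. We improve (12) by the standard slow-manifold iteration [12], keeping $\Pi$, $A$ and $\mathcal M$ equal to those of $U^0$.

Suppose that $Y^j$ is slow, $U^j=U^0+\mathcal O(\varepsilon^{1+b})$, and $e^j\equiv F(U^j)-Y^jU^j=\mathcal O(\beta)$ with $\beta\le\varepsilon^{1+b}$. Set $W=-(J\mathcal M)^{-1}\Pi e^j\in\Sigma$. Then $e^j+AW$ is tangent to the family $U^0$, so it equals $ZU^0$ for a vector field $Z$ with unscaled components $\mathcal O(\beta)$.

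Take $U^{j+1}=U^j+W$ and $Y^{j+1}=Y^j+Z$. The latter is slow because $\beta/\delta\le\varepsilon^{2b}$. The new residual is

$$e^{j+1}=\big[F(U^j+W)-F(U^j)-AW\big]-Y^jW-Z(U^{j+1}-U^0).$$

Its three terms are $\mathcal O(\varepsilon^{1+b}\beta)$, $\mathcal O(\varepsilon^b\beta)$ and $\mathcal O(\varepsilon^{2b}\beta)$. After finitely many steps we obtain a family $U$ and a slow field $Y$ with

$$e\equiv F(U)-YU=\mathcal O(\varepsilon^K),\qquad K=3+6\alpha .\tag{14}$$

Pairing (14) with $i\partial_aU$ shows that $Y=X_H+\mathcal O(\varepsilon^K)$.

The total correction $W=U-U^0$ is $\Omega$-orthogonal to the tangent space of $U^0$. By (12), it changes the energy by

$$\langle\nabla E(U^0),W\rangle+\mathcal O(\varepsilon^{2+2b})=\Omega(Y^0U^0,W)+\mathcal O(\varepsilon^{2+2b})=\mathcal O(\varepsilon^{2+2b}).$$

It changes $\Theta=\frac12\Omega(\mathrm dU,U)$ by

$$\Omega(\mathrm dU^0,W)+\tfrac12\mathrm d\,\Omega(W,U^0)+\tfrac12\Omega(\mathrm dW,W).$$

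The first term vanishes, the second is exact, and the third is $\mathcal O(\varepsilon^{2+2b})$. Every step commutes with translations, so (i) is proved.

*Control of the radiation.-* From now on $\Pi$, $\mathcal L$, $A$ and $\mathcal M$ refer to the final family $U$. Adding Kato's transport term [13], we define

$$\mathcal N=\mathcal M+i[Y\Pi,\Pi],\qquad G=J\mathcal N .$$

The added term is symmetric and $\mathcal O(\varepsilon^b)$. Thus $\mathcal N$ is symmetric and coercive, and $\mathcal N-\mathcal A$ is bounded on $L^2$, uniformly in $d$. For $r\in\Sigma$ we have $Gr=\Pi Ar+(Y\Pi)r$.

**Lemma.** *There is an operator $\mathcal J(z)=\mathcal O(1)$ on $L^2$ such that*

$$c\|r\|^2\le\langle\mathcal Jr,Jr\rangle\le C\|r\|^2,\qquad Y\mathcal J-[G,\mathcal J]=\mathcal O(\varepsilon^K),$$

*with $c$ and $C$ independent of $d$.*

At leading order, $\langle\mathcal Jr,Jr\rangle$ counts the Bogoliubov quanta in $r$. Its corrections are built by the superadiabatic method of Nenciu and Sjöstrand [14].

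*Proof.* For real $\lambda$, the resolvent $R=(\lambda-G)^{-1}$ exists by the Lax–Milgram theorem. Let $u=Rr$. Pairing $(\lambda-G)u=r$ with $Ju$ gives

$$\langle\mathcal Nu,u\rangle=\langle u,Jr\rangle,\tag{15}$$

so $\|u\|_{H^1}\le C\|r\|$. Pairing it with $u$ then gives $|\lambda|\,\|u\|\le C\|r\|$.

The same bounds hold for $R^f=(\lambda-J\mathcal A)^{-1}$. The identities

$$R-R^f=RJ(\mathcal N-\mathcal A)R^f=R^fJ(\mathcal N-\mathcal A)R$$

show that $\|Rr\|_{H^1}$ and $\|R^fr\|_{H^1}$ are uniformly comparable. They also show that

$$\mathcal J_0=\frac1\pi\,\mathrm{p.v.}\!\int R\,d\lambda=J+\frac1\pi\int(R-R^f)\,d\lambda$$

is bounded. It commutes with $G$. By (15), $\langle\mathcal J_0r,Jr\rangle=\pi^{-1}\int\langle\mathcal NRr,Rr\rangle\,d\lambda$. This is comparable to the same expression for $\mathcal A$, which equals $\|r\|^2$.

Next define $R_0=R$ and $R_j=-R\,(YR_{j-1})$. For $j\ge1$ each term contains at least three resolvents, so $R_j=\mathcal O(\varepsilon^{jb})(1+|\lambda|)^{-3}$.

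Consider formal series graded by the number of $Y$-derivatives, with the associative product $a\sharp a'=\sum_l(\partial_\lambda^la)(Y^la')/l!$. The recursion says that $\sum R_j$ is a right inverse of $\lambda-G$. A left inverse exists by a similar recursion, and associativity makes the two equal. Therefore

$$R_j(\lambda-G)=\sum_{l=1}^j\frac1{l!}(\partial_\lambda^lR_{j-l})\,Y^lG,\qquad j\ge1 .$$

The right-hand side has zero integral over $\lambda$. Since $[G,R_j]=YR_{j-1}+R_j(\lambda-G)$, we obtain $[G,\int R_j]=\int YR_{j-1}$.

For $\mathcal J=\mathcal J_0+\pi^{-1}\sum_{j=1}^k\int R_j\,d\lambda$, the sum telescopes:

$$Y\mathcal J-[G,\mathcal J]=\frac1\pi\int YR_k\,d\lambda=\mathcal O(\varepsilon^{(k+1)b}).$$

We take $kb\ge K$. The two-sided bound persists because $\mathcal J-\mathcal J_0=\mathcal O(\varepsilon^b)$. ∎

We can now prove (ii), using symplectic modulation as in Refs. [4,11]. The implicit function theorem gives $\psi=U(z)+r$ with $r\in\Sigma$, and with $|z(0)-z_0|+\|r(0)\|_{H^1}\le Cr_0$. We work on the maximal time interval on which

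$$\|r\|\le C_1r_0,\qquad \|r\|_{H^1}\le\varepsilon,\tag{16}$$

where $C_1$ is a large constant, and show that both bounds improve.

Put $w=\dot z-Y$. Then $r_t=Ar+F_2+e-wU$, where the nonlinear terms satisfy $|F_2|\le C|r|^2$.

Differentiate $\Omega(r,\partial_aU)=0$ in time. Use the antisymmetry $\Omega(Ar,f)=-\Omega(r,Af)$ and the derivative of (14), $A\partial_aU=Y\partial_aU+(\partial_aY)U+\partial_ae$. This gives

$$\Omega(wU,\partial_aU)-\Omega(r,w\,\partial_aU)=\Omega(e+F_2,\partial_aU)-\Omega(r,\partial_ae).$$

The second term on the left is $\lesssim|w|\,\|r\|/\delta$ and can be absorbed. Hence $|w|\lesssim\varepsilon^K+\|r\|^2\lesssim r_0^2$, which is the claimed bound on $\dot z-X_H$.

Next we use the conservation of energy. By (14), both $\langle\nabla E(U),r\rangle$ and $YH$ are $\lesssim\varepsilon^K$. Since $\|\nabla E(U)\|\lesssim\delta$, we have $|\dot H|\lesssim\delta r_0^2$. Expanding $E(U+r)$ and using coercivity, we find for $|t|\le T$

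$$\|r\|_{H^1}^2\lesssim r_0^2(1+\delta T)\lesssim\varepsilon^{2+\alpha},$$

where we used $b\le4\alpha$. This improves the second bound in (16). It also gives

$$\|r\|_\infty\lesssim\|r\|^{1/2}\|r\|_{H^1}^{1/2}\lesssim\varepsilon^{1+7\alpha/4}.$$

Finally, differentiating $r=\Pi r$ gives $r_t=Gr+\Pi(e+F_2)+(w\Pi)r$. The operator $G$ is antisymmetric with respect to $\Omega$. By the Lemma, $\mathcal I=\langle\mathcal Jr,Jr\rangle$ therefore obeys

$$|\dot{\mathcal I}|\lesssim\big(\varepsilon^K+\|r\|_\infty+|w|/\delta\big)\|r\|^2+\varepsilon^K\|r\|\lesssim\varepsilon^{1+7\alpha/4}r_0^2 .$$

Over the time $T$, the change in $\mathcal I$ is $\lesssim\varepsilon^{3\alpha/4}r_0^2=o(r_0^2)$. Thus $\|r\|\le Cr_0$ with $C$ independent of $C_1$, which improves the first bound in (16). Theorem 1 is proved.

*From the lattice to the Toda tori.-* We use two classical results.

The first is nonresonant averaging [15]. Let $\omega$ be Diophantine, and let $H_1$ be bounded with all its derivatives. For any $k$ and small $\mu$, a canonical map that is $O(\mu)$-close to the identity with its derivatives transforms $\omega\cdot I+\mu H_1$ into

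$$\omega\cdot I+\mu\langle H_1\rangle+\mu^2H_2+O(\mu^k).$$

Here $\langle\cdot\rangle$ is the average over the angles conjugate to $I$, and $H_2$ is bounded with its derivatives and independent of these angles. Other canonical variables and parameters are allowed, and translation invariance is preserved.

The second is Kolmogorov's theorem [16]. Take an analytic integrable Hamiltonian with nondegenerate Hessian at a torus of Diophantine frequency $\omega$. After a small analytic perturbation, it can be brought to the form $\text{const}+\omega\cdot I+O(|I|^2)$ by an analytic canonical map. This map differs from the identity by the order of the perturbation.

Write $m_n=m_n^*+vM_n$, where $m_n^*$ corresponds to (9), and put $\mu=v/\delta\lesssim\varepsilon^b$. We work in a bounded region of the variables $(q,P,\phi,M)$, in which $\mathcal O$ now refers to derivatives in these variables. The error in Theorem 1(ii) becomes a forcing of size $r_0^2/v^2\lesssim\varepsilon^{6\alpha}$ per unit of $s$.

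Up to a closed form, $\Theta/v=\sum(P\,\mathrm dq-M\,\mathrm d\phi)+\mathcal O(\varepsilon)$. Moser's proof of the Darboux theorem removes the last term by a map that is $\mathcal O(\varepsilon)$-close to the identity and commutes with translations. This changes $H/v^2$ by $\mathcal O(\varepsilon/\mu)=\mathcal O(\delta)$. Dropping a constant, the Hamiltonian becomes

$$-\frac{\varpi\cdot M}{\mu}-\sum_n\frac{\kappa_n^2M_n^2}4+H_d-\frac{8\tau\varepsilon^2}{v^2}\sum_{n\in\mathcal B}e^{q_{n-1}-q_{n+1}}\cos(\phi_{n+1}-\phi_{n-1})+\mathcal O(\varepsilon^b).\tag{17}$$

Since $N\ge2$, each cosine has zero average over the phases. Apply averaging to $\mu$ times (17), with $k$ so large that the remainder can be included in the forcing. What remains is a function of $M$, plus $H_d$, plus an $\mathcal O(\varepsilon^b)$ term independent of $\phi$ and of the centre of mass. Hence $M$ and the total momentum $\bar P$ change only through the forcing.

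Separate the centre-of-mass energy $\bar P^2/8N$ from $H_d$. The rest has the form $\text{const}+\omega\cdot I+O(|I|^2)$ in canonical coordinates $(I,\vartheta)$ that are uniformly smooth in $d$. For $\theta>1$ these are the shifted action-angle variables of the TL. For $\theta=1$ they are supplied by Kolmogorov's theorem, whose nondegeneracy hypothesis holds by Ref. [10]. We define $X_d$ as the torus $I=0$.

Set $I=\gamma\hat I$ with $\gamma=\varepsilon^{b/3}$. For $|\hat I|\le1$, the variables $(\hat I,\vartheta)$ are governed by $\omega\cdot\hat I+\gamma H_1$. The function $H_1$ is bounded with its derivatives and depends on $M$ and $\bar P$ as parameters. Initially $\hat I$, $M$ and $\bar P$ are $o(1)$.

A second averaging, again to sufficiently high order, removes $\vartheta$. In the final variables,

$$\Big|\frac{d}{ds}(\hat I,M,\bar P)\Big|\lesssim\frac{\varepsilon^{6\alpha}}\gamma\le\varepsilon^{14\alpha/3}.$$

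Up to an error of the same size, $d\vartheta/ds$ equals $\omega$ plus $\gamma$ times a uniformly smooth function of $(\hat I,M,\bar P)$. Let $\omega'$ be the initial value of this frequency.

For $|s|\le vT\lesssim\varepsilon^{-\alpha}$, the variables $(\hat I,M,\bar P)$ drift by $\lesssim\varepsilon^{11\alpha/3}$. The angles then deviate from $\vartheta(0)+\omega's$ by $\lesssim\varepsilon^{8\alpha/3}=o(\gamma)$. In particular, the orbit stays in the region considered and, for large $C_0$, in $\mathcal Z$. Undoing the transformations costs $O(\gamma)$ and gives (10).

For $\alpha=b/4$ we have $\|U-U^0\|_{H^1}\lesssim\varepsilon^{1+b}=o(r_0)$. This completes the proof of Theorem 2.

*Can the detuning be omitted?-* For $\theta>1$ the TL is then lost at leading order. With $\varpi=0$, Theorem 1 and Gronwall's inequality show that on bounded intervals of $s$ the chain converges to the flow of (17) without its first and last terms. The cosine has the coefficient $2\sin(\pi\nu)/\cosh\pi\sigma$, which does not decrease with $d$. The limiting system thus couples positions to phases.

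For $\theta=1$ the coefficient is $\pi/[(d-\ell_*)\cosh\pi\sigma]$. The TL is then recovered on bounded intervals of $s$ even without detuning. At $g=1$ one has $\cosh\pi\sigma\approx32$, so the coherent term is weak. This is consistent with the clean propagation reported in Ref. [1].

The coherent term can nevertheless cause an instability. Linearizing (6) about the uniform in-phase chain gives, on odd sites,

$$\ddot\phi_n=4\tau\varepsilon^2(2\phi_n-\phi_{n+2}-\phi_{n-2}),$$

with growth rates up to $4\sqrt\tau\,\varepsilon$. The right-hand side changes sign when like solitons alternate in sign, as they do in Ref. [1]. Theorem 2 requires no preparation of the phases at all.

*Experimental realization.-* In a binary condensate, the condition $\theta=h$ means that solitons of both species contain the same number of atoms. It places no restriction on the scattering lengths beyond their signs. The detuning (9) corresponds to relative differences of order $\delta$ between these atom numbers, and almost every pattern $\varpi$ is admissible. Equations (4) and (7) then give the time scale $1/v$ with no adjustable parameter.

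Our results are asymptotic. The required spacing depends on $N$, $\alpha$, the couplings, the torus and $\varpi$, and we have not estimated it. We make no claim for trapped chains or for infinite times.

*Conclusions.-* We have derived the lattice that governs a ring of alternating solitons in the nonintegrable two-component NLSE, including its exact leading force and a coherent coupling absent from the earlier model. For slightly detuned solitons of equal norm, the full equations follow almost any prescribed Toda motion for times longer than every power of the interaction time. Supersolitons, previously supported by formal arguments and simulations, therefore exist in Eq. (1) and survive an exponentially large number of revolutions and collisions.
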